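\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\I{\mathcal{I}}
\def\M{\overline{\mathcal{M}}}
\def\t{\mathbf{t}}
\def\uu{\mathbf{u}}
\def\y{\mathbf{y}}
\def\f{\mathbf{f}}
\def\cc{\mathbf{c}}
\def\e{\mathsf{e}}
\def\N{\mathsf{N}}
\def\PP{\mathsf{P}}
\def\Ov{\mathcal{O}^{\mathrm{virt}}}
\def\Ka{K_{\mathrm{alg}}(X)}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\def\Eu{\operatorname{Eu}}
\def\Det{\operatorname{Det}}
\def\Exp{\operatorname{Exp}}
\def\Sym{\operatorname{Sym}}
\def\ev{\operatorname{ev}}
\def\ft{\operatorname{ft}}
\def\tr{\operatorname{tr}}
\def\ch{\operatorname{ch}}
\def\rk{\operatorname{rank}}

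\title{K-Theoretic Quantum Serre Duality in All Genera\\ and Its Non-Equivariant Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove quantum Serre duality with level structures in permutation-equivariant quantum K-theory, for every vector bundle on a smooth projective variety and in every genus, as an identity of rational functions of the equivariant parameter. This removes the genus-zero and primitivity assumptions from a theorem of X.~Yan. The formulation rests on the rationality of the correlators as functions of the dilaton shift. In genus zero we find the change of variables between the two theories, and show that one has a non-equivariant limit if and only if the other does. For convex bundles the limit exists and relates the zero locus of a section to the total space of the dual bundle.
\end{abstract}

\noindent{\bf\small Keywords:} {\it\small quantum K-theory, quantum Serre duality, level structures, dilaton shift, non-equivariant limit}

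\section{Introduction}

\subsection{Some background}
Let $E$ be a vector bundle on a smooth connected complex projective variety $X$. Twisting the Gromov--Witten theory of $X$ by the Euler class of $E$ models the zero locus of a section. Twisting by the inverse Euler class of $E^\vee$ models the total space of $E^\vee$. Both classes are made invertible by a $\C^\times$-action on the fibers, and quantum Serre duality says that the two theories determine each other. In cohomology it is known for every bundle and genus \cite{CG}. For convex bundles, its genus-zero part has a non-equivariant limit \cite{IMM,Sh}.

In quantum K-theory, Givental \cite[Corollary 1]{G11} proved an all-genus duality for twistings that are formal exponentials of Adams operations. Dualizing a K-theoretic Euler class produces a determinant, which brings in the level structures of Ruan and Zhang \cite{RZ}. Yan \cite{Yan} found that the Euler twisting of $E$ at level $l$ corresponds to the inverse Euler twisting of $E^\vee$ at level $l+1$. Givental's result covers the expansion in the equivariant parameter $\mu$ when $l=0$, and the expansion in $\mu^{-1}$ when $l=-1$. All other levels mix the two expansions.

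Yan treats all levels using loop spaces of rational functions, under two restrictions. The genus is zero, and, unless $X$ is a flag variety, $E$ is \emph{primitive}, that is, a signed sum of line bundles in $K(X)$. The limit $\mu=1$ is left open there. We remove both restrictions and construct the limit.

\subsection{Main theorems}
Let $E$ be any virtual algebraic vector bundle on $X$, and let $l\in\mathbb Z$. Write $\Det V=(-1)^{\rk V}\det V$ for the graded determinant and $d_E=\langle c_1(E),d\rangle$. Put
\[
\cc(V)=\Eu(\mu^{-1}V)\Det^{-l}(\mu^{-1}V),\qquad
\cc^\vee(V)=\Eu^{-1}(\mu V)\Det^{-l-1}(\mu V),\qquad \e=\cc(E).
\]
We compare the theory twisted by $\cc(E_{g,n,d})$ with the \emph{dual theory}, twisted by $\cc^\vee((E^\vee)_{g,n,d})$. Objects of the dual theory carry a superscript $\vee$. The notation is recalled in Section \ref{sec:prelim}.

The duality is multiplication by $\e$, which moves the dilaton vector $1-q$ out of its formal neighborhood. We therefore need correlators at other dilaton vectors $(1-q)v$. For an algebraic class $v\equiv1$ they are given by
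\begin{equation}\label{eq:shift}
\langle\t\rangle_{g,n,d}[v]=\sum_{m\ge0}\big\langle\t,\dots,\t;\,(1-q)(v-1),\dots,(1-q)(v-1)\big\rangle^{S_n\times S_m}_{g,n+m,d}.
\end{equation}
At $v=1$ this is the usual correlator. Call $(g,n,d)$ \emph{stable} if $d\ne0$ or $2g-2+n>0$.

\begin{theorem}[Duality in all genera]\label{A}
Let $(g,n,d)$ be stable. In either theory, \eqref{eq:shift} is the expansion of a polynomial in the coordinates of finitely many $\Psi^rv$ and in the inverses of their ranks. It is thus defined for every invertible $v\in\Ka\otimes\Lambda$. For every $E$, $l$, $\t$ and such $v$, we have over $\C(\mu)$
\[
\langle\e\,\t\rangle^\vee_{g,n,d}[\e\, v]=\langle\t\rangle_{g,n,d}[v].
\]
\end{theorem}

In genus zero, let $\L$ be the range of the big $\J$-function and $T_\tau(q)$ the fundamental solution at $\tau\in K(X)\otimes\Lambda_+$. The dual bases $\phi_\alpha,\phi^\alpha$ and the adjoint $*$ always refer to the \emph{untwisted} pairing $\chi(X;\phi\otimes\phi')$.

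\begin{theorem}[Duality in genus zero]\label{B}
Let $E$ and $l$ be arbitrary.
\begin{itemize}
\item[(i)] The map $\tau\mapsto\tau^\vee=\sum_\alpha\phi^\alpha\lla\phi_\alpha L^{-1},\e^{-1}\rra_\tau$ is a bijection of $K(X)\otimes\Lambda_+$, and over $\C(\mu)$
\begin{equation}\label{eq:T}
T^\vee_{\tau^\vee}(q)=\e\,T_\tau(q)\,\e^{-1}=\big(T_\tau(q^{-1})^*\big)^{-1}T_\tau(0)^*.
\end{equation}
\item[(ii)] Put $Q'^d=\mu^{ld_E}Q^d$ and $Q''^d=\mu^{(l+1)d_E}Q^d$. Over $\C[[\mu,Q']]$ and $\C[[\mu^{-1},Q'']]$ respectively, the following maps are bijections $\L\to\L^\vee$:
\begin{align*}
\textstyle\sum_d Q'^dJ_d&\longmapsto\textstyle\Eu(\mu^{-1}E)\sum_d Q'^d\,q^{-ld_E}J_d,\\
\textstyle\sum_d Q''^dJ_d&\longmapsto\textstyle\Eu(\mu E^\vee)\sum_d Q''^d\,q^{-(l+1)d_E}J_d.
\end{align*}
\end{itemize}
\end{theorem}

Part (ii) is \cite[Theorems A and B]{Yan} without primitivity. The sign $(-1)^{d_E}$ appearing there is contained here in $\Det$; Section \ref{sec:sign} explains why this matters.

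\subsection{Idea of proof}
By Serre duality on curves, the two twistings differ by factors at the marked points and by a characteristic class of a K-theoretic kappa class. We show by wall-crossing that moving the dilaton vector inserts exactly such a class. We then compute this class on the inertia stack, where it turns out to be rational in $v$.

The formal relation between dilaton shifts and kappa classes is due to Givental \cite[Theorem 2]{G11}, following Kabanov and Kimura. Proposition \ref{prop:dilaton} is a version of it on a single moduli space. For scalar $v$ it amounts to the dilaton equation of Amini, Chou, Herr and Lee \cite{ACHL}, who also use weighted curves for the string equation. Its shape is that of the power structure of \cite{GLM}. For the rationality of cohomological potentials, see \cite{CI}.

In genus zero we write the determinant as a ratio of Euler classes with independent parameters, as in \cite{GY,Yan}. We specialize the parameters in the fundamental solution rather than in a hypergeometric series, so Chern roots of $E$ are never needed.

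\subsection{The non-equivariant limit}
Call a theory \emph{regular} if the coefficients of its big $\J$-function have no pole at $\mu=1$. For a bundle of positive rank, $\e$ becomes nilpotent at $\mu=1$. The last expression in \eqref{eq:T}, however, does not contain $\e$.

\begin{theorem}[Non-equivariant duality]\label{C}
\leavevmode
\begin{itemize}
\item[(i)] For any $E$ and $l$, one theory is regular if and only if the other is. In that case $\tau\mapsto\tau^\vee$ remains a bijection at $\mu=1$, its differential is an isomorphism of the big quantum K-rings, and
\[
T^\vee_{\tau^\vee}(q)=\big(T_\tau(q^{-1})^*\big)^{-1}T_\tau(0)^*,\qquad T^\vee_{\tau^\vee}\,\e=\e\,T_\tau\qquad\text{at }\mu=1.
\]
\item[(ii)] If $E$ is a convex vector bundle, both theories are regular. At $\mu=1$, $T^\vee$ is the fundamental solution $T^Z$ of the total space $Z$ of $E^\vee$, with level $(E^\vee,l+1)$. Let $\iota:Y\to X$ be the zero locus of a transverse section of $E$, with level $(E|_Y,l)$ and with the Novikov variables of $X$. Then, on all of $K(Y)$,
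\[
T^Z_{\tau^\vee}\circ(\det E)^{-l}\iota_*=(\det E)^{-l}\iota_*\circ T^Y_{\iota^*\tau}.
\]
\end{itemize}
\end{theorem}

This is the K-theoretic counterpart of the limit in \cite{IMM,Sh}. In genus one the twisted correlators can have poles at $\mu=1$ even for convex $E$ (Section \ref{sec:limit}). We do not treat orbifolds or group actions on $X$.

\section{Preliminaries}\label{sec:prelim}
Let $K(X)$ be the topological K-ring with complex coefficients, and $\Ka$ the subring spanned by algebraic bundles. The ground ring $\Lambda$ is a $\C$-algebra with Adams operations. It is complete for a multiplicative filtration $\Lambda\supset\Lambda_+=\Lambda_1\supset\Lambda_2\supset\cdots$ with $\Psi^k\Lambda_i\subset\Lambda_{ki}$. Tensor products with $\Lambda$ are completed, and $\equiv$ means congruence modulo $\Lambda_+$. The Novikov monomials $Q^d$, $d\neq0$, lie in $\Lambda_+$ and tend to zero. The operation $\Psi^k$ raises them, and the parameters $\mu,a,b,x,x_s$ below, to the $k$-th power. We write
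\[
\Exp F=\exp\sum_{k>0}\frac{\Psi^kF}{k},\qquad \lambda_{-x}V=\sum_i(-x)^i\wedge^iV=\Exp(-xV),\qquad \Eu V=\lambda_{-1}V^\vee.
\]

\subsection{Correlators}
Let $M=\M_{g,n}(X,d)$, with universal curve $\pi:C\to M$ and universal map $f:C\to X$. Let $\omega_{\log}$ be the dualizing sheaf twisted by the marked points, and put $E_{g,n,d}=R\pi_*f^*E$. This class and the virtual structure sheaf $\Ov$ are preserved by pull-back along forgetful maps \cite{CG,Lee}.

An input $\t\in K(X)\otimes\Lambda[q^{\pm1}]$ defines an $S_n$-equivariant class $\t^{\boxtimes n}$. If $\t$ is a $\mathbb Z/2$-graded bundle, this is $\bigotimes_i\ev_i^*\t(L_i)$ with the Koszul sign rule. In general it is defined by its traces: $r$ points permuted cyclically by an automorphism $\gamma$ contribute the factor $\Psi^r\tr_{\gamma^r}\t(L)$. The construction is multiplicative in $\t$ and obeys the binomial formula
\[
(\t+\uu)^{\boxtimes n}=\sum_i\operatorname{Ind}_{S_i\times S_{n-i}}^{S_n}\t^{\boxtimes i}\otimes\uu^{\boxtimes(n-i)}.
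\]
The correlator twisted by a class $\Theta$ is
$\langle\t,\dots,\t\rangle^{S_n}_{g,n,d}=\chi([M/S_n];\Ov\otimes\Theta\otimes\t^{\boxtimes n})$, and similarly for products of symmetric groups.

The Kawasaki--Riemann--Roch theorem \cite{Toen,Tonita} attaches to each coherent class $\xi$ on such a stack an algebraic cycle class on the inertia stack, with complex coefficients. It is compatible with proper push-forward, and $\chi(\xi\otimes V)$ is the integral of $\ch\tr V$ over it. This integral also defines $\chi(\xi\otimes V)$ for topological classes $V$ and for the rational twistings below.

By a \emph{test family} $(B,\gamma)$ we mean a family of stable maps over a smooth connected projective variety $B$, with a fiberwise automorphism $\gamma$ that may permute the marked points. Covering the components of the cycle by such varieties gives finitely many test families and numbers $w_B\in\C$ with
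\begin{equation}\label{eq:KRR}
\chi([M/S_n];\Ov\otimes V)=\sum_{(B,\gamma)}w_B\int_B\ch\tr_\gamma V.
\end{equation}
Each $B$ may be replaced by a generically finite cover, after dividing $w_B$ by the degree.

\subsection{Invertible twistings and level structures}\label{sec:twist}
For integers $i,j$ consider the two-parameter classes
\begin{equation}\label{eq:ab}
\cc(V)=(\lambda_{-a}V^\vee)^{i}(\lambda_{-b}V)^{j},\qquad \cc^\vee(V)=\cc(-V^\vee).
\end{equation}
The eigenvalues of $\gamma$ are roots of unity. Hence $\ch\tr_\gamma\cc(V)$ has coefficients in
\[
R=\C[a,b]\big[(1-a^k)^{-1},(1-b^k)^{-1}:k\ge1\big]\subset\C[[a,b]].
\]
Setting $a=\mu$, $b=\mu^{-1}$ gives a homomorphism $R\to\C(\mu)$ commuting with the Adams operations. Since $\lambda_{-1}V=\Det V\cdot\lambda_{-1}V^\vee$, it turns \eqref{eq:ab} with $(i,j)=(l+1,-l)$ into the two classes of the Introduction. The choice $(i,j)=(l,-l)$ gives the level structure alone.

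\subsection{Loop space formalism}
Let $\K$ be the space of $K(X)\otimes\Lambda$-valued rational functions of $q$ with poles only at $0$, $\infty$ and roots of unity. Then $\K=\K_+\oplus\K_-$, where $\K_+$ consists of Laurent polynomials, and $\K_-$ of functions regular at $0$ and vanishing at $\infty$. Put
\[
\lla A_1,\dots,A_s\rra_\t=\sum_{m,d}Q^d\langle A_1,\dots,A_s;\t,\dots,\t\rangle^{S_m}_{0,s+m,d},
\]
\[
\J(\t)=1-q+\t+\e^{-1}\sum_\alpha\phi^\alpha\lla\tfrac{\phi_\alpha}{1-qL}\rra_\t,\qquad
T_\tau\phi=\phi+\e^{-1}\sum_\alpha\phi^\alpha\lla\tfrac{\phi_\alpha}{1-qL},\phi\rra_\tau,
\]
for $\t\in\Lambda_+\K_+$ and $\tau\in K(X)\otimes\Lambda_+$. The factor $\e^{-1}$ comes from the twisted pairing $\chi(X;\e\,\phi\,\phi')$. In the dual theory it is replaced by $\e$. The symplectic form is the sum of the residues of $\chi(X;\e\,\f(q^{-1})\,\f'(q))\,dq/q$ at the roots of unity.

Derivatives $\partial_\phi$ and tangent spaces are defined using $\Lambda[\epsilon]$, with $\epsilon^2=0$ and $\Psi^k\epsilon=0$ for $k>1$. Each tangent space of the range $\L$ of $\J$ projects isomorphically onto $\K_+$, and the one at $\J(\tau)$ contains $T_\tau\phi$. When $\Lambda$ is a ring of series in $Q$, a line bundle $P$ defines the difference operator
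\[
\PP_P(Q^d\phi)=q^{-\langle c_1(P),d\rangle}Q^dP\phi.
\]

We use three results of Givental. The superscript $0$ denotes the untwisted theory.
\begin{itemize}
\item[(G1)] $\L^0=\bigcup_\tau(1-q)T^0_\tau(1+\Lambda_+\K_+)$. The space $T^0_\tau\K_+$ is Lagrangian and contains $(1-q)(\partial_\phi T^0_\tau)\K_+$ \cite[Theorem 2, and Corollary 2 of Theorem 1]{G7}. It is therefore the tangent space at every point of the piece indexed by $\tau$.
\item[(G2)] For $\f\in\L^0$, the vector $\PP_P\f/(1-q)$ is tangent to $\L^0$ at $\f$. This is the infinitesimal case of \cite[Theorem 3]{G10}; see also \cite[Lemma 1]{Yan}. With (G1), it shows that $\PP_P$ preserves $T^0_\tau\K_+$.
\item[(G3)] Suppose $a,b\in\Lambda_+$, and write a class in \eqref{eq:ab} as $\exp\sum_{k\ne0}s_k\Psi^kV$. Twisting by this class of $E_{0,n,d}$ gives the range $\Box^{-1}\L^0$, where $\Box=\exp\sum_{k\neq0} s_k\Psi^kE/(1-q^k)$. The operator $\Box$ identifies the twisted and untwisted symplectic forms \cite[Corollary 3]{G11}.
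\end{itemize}

\section{Dilaton Shifts Generalized}
Fix a stable triple $(g,n,d)$. For an algebraic bundle $F$ on $X$ define the kappa class
\[
\theta(F)=R\pi_*\big(f^*F\otimes(1-\omega_{\log})\big),
\]
and extend $\theta$ linearly.

\subsection{Light points}
Let $\ell$ be a monomial in $L_1^{\pm1},\dots,L_n^{\pm1}$, invariant under a subgroup $H\subset S_n$. Let $F=\sum_sx_sF_s$, where the $F_s$ are algebraic vector bundles and the $x_s$ are formal variables.

\begin{proposition}\label{prop:dilaton}
Let $\ft:\M_{g,n+m}(X,d)\to M$ be the forgetful map. In the Grothendieck group of coherent sheaves on $[M/H]$, coefficientwise in the $x_s$,
\[
\sum_{m\ge0}\ft_*\Big(\Ov\otimes\ell\otimes\big((1-q)(\Exp F-1)\big)^{\boxtimes m}\Big)^{S_m}=\Ov\otimes\ell\otimes\Exp\theta(F).
\]
\end{proposition}

The proof uses weighted stable maps \cite{Has,AG}. Let $M^j_{m,k}$ be the moduli stack with $n+m$ \emph{heavy} points of weight $1$ and $k$ \emph{light} points of weight $1/j$. The forgetful map $p:M^j_{m,k}\to M$ is proper and representable. It is also flat: it is pulled back from the analogous map between smooth stacks of prestable curves with degree labels, whose fibers have dimension $m+k$. Put
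\[
Z^j(\uu)=\sum_{m,k}p_*\Big(p^*\Ov\otimes\ell\otimes\uu^{\boxtimes m}\otimes\big((1-q)F\big)^{\boxtimes k}\Big)^{S_m\times S_k}.
\]
The last factor equals $\lambda_{-1}(\bigoplus_hL_h)\otimes\bigotimes_h\ev_h^*F$, where $h$ runs over the light points.

\begin{lemma}\label{lem:wall}
For $j\ge2$ we have $Z^{j-1}(\uu)=Z^j\big(\uu-(1-q)\Sym^jF\big)$.
\end{lemma}

\begin{proof}
The reduction map $\rho:M^{j-1}_{m,k}\to M^j_{m,k}$ contracts the rational tails of degree zero that carry exactly $j$ light points and no heavy point. We recall its structure \cite{Has,AG}.

For a set $I$ of $j$ light points, let $\Delta_I\subset M^j_{m,k}$ be the locus where they coincide. The intersection $\Delta_\I$ over a collection $\I$ of $s$ such sets is empty unless the sets are pairwise disjoint. In that case $\Delta_\I\cong M^j_{m+s,k-js}$, each $I$ becoming a heavy point. If $L$ is the cotangent line at this point, the normal bundle of $\Delta_I$ is $N_I=L^{-1}\otimes(\C^I/\C)$. Locally, differences of fiber coordinates give a smooth map to a product of spaces $\C^I/\C$, and $\rho$ is the pull-back of the product of their blow-ups at the origin. Write $D_I$ for the exceptional divisors. The cotangent lines at heavy points are pulled back by $\rho$. At a light point the cotangent line on the source is $L_h^+=\rho^*L_h\otimes\O(\sum_{I\ni h}D_I)$.

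It follows that
\[
\textstyle\wedge^\bullet\big(\bigoplus_hL^+_h\big)=\bigoplus_A\rho^*\big(\bigwedge_{h\in A}L_h\big)\otimes\O\big(\sum_I|A\cap I|\,D_I\big),
\]
where $A$ runs over all sets of light points. Filter the second factors by the total order of poles along the $D_I$. This filtration is $S_k$-invariant. Its graded pieces are indexed by a collection $\I$ and integers $1\le\nu_I\le|A\cap I|$ for $I\in\I$. They are the restrictions of $\O(\sum_\I\nu_ID_I)$ to $\bigcap_\I D_I$. By the local description, such a piece pushes forward to $\bigotimes_{I\in\I}H^\bullet(\mathbb P(N_I),\O(-\nu_I))$ on $\Delta_\I$. Summing over $A$ and the $\nu_I$ gives, equivariantly and with the Koszul sign rule,
\[
\rho_*\lambda_{-1}\Big(\bigoplus_hL_h^+\Big)=\sum_\I(\Delta_\I)_*\Big(\lambda_{-1}\Big(\bigoplus_{h\notin\bigcup\I}L_h\Big)\otimes\bigotimes_{I\in\I}U_I\Big),
\]
\[
U_I=\bigoplus_{1\le\nu\le r\le j}\wedge^r(L\otimes\C^I)\otimes H^\bullet(\mathbb P(N_I),\O(-\nu)).
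\]
The parity in $U_I$ is $r$ plus the cohomological degree.

The cohomology vanishes for $\nu\le j-2$. For $\nu\ge j-1$ it is $\det N_I\otimes\Sym^{\nu-j+1}N_I$, in degree $j-2$. We have $\det N_I=L^{1-j}\otimes\mathrm{sgn}$ and $\wedge^{j-1}\C^I=\C^I\otimes\mathrm{sgn}$. So the three surviving terms $(r,\nu)=(j-1,j-1),(j,j-1),(j,j)$ give
\[
U_I=-\C^I+L+\C^I/\C=L-1
\]
as an $S_I$-equivariant class.

Now tensor with the remaining factors. By the projection formula and the flatness of $p$, the class $p^*\Ov$ on the source yields the class $p^*\Ov$ on each $\Delta_\I$. The stabilizer of $\I$ in $S_k$ is $(S_j\wr S_s)\times S_{k-js}$. Taking invariants under $S_j^s$ leaves the input $(q-1)\Sym^jF$ at each of the $s$ new heavy points. The binomial formula merges these inputs with $\uu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dilaton}]
Put $\uu_j=(1-q)\sum_{i>j}\Sym^iF$. By the binomial formula the left side is $Z^1(\uu_1)$. By Lemma \ref{lem:wall} it equals $Z^j(\uu_j)$ for every $j$. Up to degree $j$ in the $x_s$, this only involves the spaces $M^j_{0,k}$ with $k\le j$.

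On these spaces there are no degree-zero rational tails carrying only light points. The map from their universal curve to $C$ therefore contracts only chains of rational curves with two nodes or heavy points each. Hence $L_h=y_h^*\omega_{\log}$, where $y_h:M^j_{0,k}\to C$ records the image of the light point $h$.

We first replace $\ell$ by $p^*\ell$. The two agree away from the closed locus $\Sigma$ where some $y_h$ is a marked point. By the localization sequence, $(\ell-p^*\ell)\otimes p^*\Ov$ comes from an equivariant coherent class on $\Sigma$. Let $\Sigma_s\to\Sigma$, for $s\ge1$, be the finite map that records a set $A$ of $s$ light points mapped to marked points. Up to nilpotents, it is an isomorphism over the locus with exactly $s$ such points. So push-forwards from the $\Sigma_s$ generate all equivariant coherent classes on $\Sigma$. On $\Sigma_s$ the residue trivializes $L_h$ for $h\in A$. Thus $\bigoplus_hL_h$ has an invariant nowhere vanishing section there, and $\lambda_{-1}(\bigoplus_hL_h)=0$. The difference contributes nothing.

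Next, $M^j_{0,k}$ is the universal curve over $M^j_{0,k-1}$ \cite{Has}. By induction on $k$, the cup product
\[
\textstyle\bigotimes_hR\pi_*G_h\longrightarrow Rp_*\bigotimes_hy_h^*G_h
\]
is an isomorphism for any vector bundles $G_h$ on $C$. It is compatible with permutations. The $k$-th term is therefore $\Ov\otimes\ell\otimes\Sym^k\theta(F)$, and summing over $k$ finishes the proof.
\end{proof}

\subsection{Traces of kappa classes}

\begin{lemma}\label{lem:kappa}
Let $(B,\gamma)$ be a test family. After a generically finite base change, there is a degree-preserving linear map $\kappa_\gamma:H^{\mathrm{even}}(X)\to H^{\mathrm{even}}(B)$, depending only on the group generated by $\gamma$, such that
\[
\ch\tr_\gamma\theta(F)=\kappa_\gamma(\ch F)\qquad\text{for all algebraic }F.
\]
\end{lemma}

\begin{proof}
We may assume that the components, marked points, branches at nodes and isolated fixed points of the generic fiber are defined over $\C(B)$. We simplify the family in two steps.

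First we mark, one at a time, the isolated fixed points of the generic fiber that are smooth and unmarked. After blowing up $B$, such a point extends to a section $s$, and we pass to the stabilized family. Its $\omega_{\log}$ is the pull-back of the old one, twisted by the new section. So the old $\theta(F)$ is the new one plus $s^*f^*F$.

Then we normalize along the nodes of the generic fiber and mark their branches. This gives generically smooth families $\pi_i:C_i\to B$. At a node $s$, both $\omega_{\log}$ and the cokernel in the normalization sequence are the sign representation $\sigma$ of the two branches. So $\theta(F)$ is the sum of the classes $\theta(F)$ of the $C_i$ and of the terms $(1-\sigma)s^*f^*F$. A node contributes $2s^*f^*F$ to the trace if $\gamma$ exchanges its branches, and $0$ otherwise.

The terms found so far preserve degree. The families $C_i$ moved by $\gamma$ contribute zero. Two cases remain.

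Suppose $\gamma$ acts trivially on $C_i$, and let $\psi=c_1(\omega_{\log})$. Apply Riemann--Roch for singular varieties \cite[Chapter 18]{Ful}. The Todd class of $C_i$ differs from $\frac{\psi}{e^\psi-1}\pi_i^*\operatorname{td}(B)\cap[C_i]$ by a cycle supported on nodes and marked points, where $\psi$ vanishes rationally. The contribution of $C_i$ is therefore $-\pi_{i*}(\psi\cdot f^*\ch F)$, which preserves degree.

Suppose $\gamma$ preserves $C_i$ and acts non-trivially. All fixed points of the generic fiber are now marked. The fixed locus in the smooth part of the fibers is smooth over $B$, so no fiber has a smooth unmarked fixed point. Nor can $\gamma$ exchange the branches of a node. It would then exchange the ends of an annulus in nearby smooth fibers, and have an unmarked fixed point there. So the fixed locus consists of marked points and of nodes with preserved branches. On it, $\omega_{\log}$ has trivial $\gamma$-action and trivial square, so $1-\omega_{\log}$ acts by zero rationally. By the concentration theorem \cite{Th}, the class of $\O_{C_i}$, localized at $\gamma$, comes from the fixed locus. The contribution is zero.

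All the choices and cases above depend only on the group generated by $\gamma$.
\end{proof}

\subsection{Rationality}
Let $\gamma$ have order $N$, and choose a base change that works for all its powers. Since $\kappa_{\gamma^k}$ depends only on $\gcd(k,N)$, M\"obius inversion gives degree-preserving maps $\kappa^{(r)}$, for $r\mid N$, with
\[
\kappa_{\gamma^k}=\sum_{r\mid\gcd(k,N)}r\,\kappa^{(r)}.
\]
We have $\tr_\gamma\Psi^k=\Psi^k\tr_{\gamma^k}$. Degree-preserving maps commute with $\Psi^k$, which acts on $H^{2i}$ by $k^i$. Hence, for $F\in\Ka\otimes\Lambda_+$ and $v=\Exp F$,
\[
\log\ch\tr_\gamma\Exp\theta(F)=\sum_{k>0}\frac1k\,\kappa_{\gamma^k}(\ch\Psi^kF)=\sum_{r\mid N}\kappa^{(r)}(\log\ch\Psi^rv).
\]
Put $\chi_r=\kappa^{(r)}(1)$. For $F=-x$ the degree-zero part reads $\det(1-x\gamma\mid\theta(1))=\prod_r(1-x^r)^{\chi_r}$. The left side is a rational function, so descending induction on $r$ shows that the $\chi_r$ are integers. We conclude that $\ch\tr_\gamma\Exp\theta(F)=\N(\Exp F)$, where
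\begin{equation}\label{eq:N}
\N(v)=\prod_{r\mid N}(\rk\Psi^rv)^{\chi_r}\,\exp\kappa^{(r)}\Big(\log\frac{\ch\Psi^rv}{\rk\Psi^rv}\Big).
\end{equation}
The logarithm and the exponential in \eqref{eq:N} are finite sums. So $\N(v)$ is defined for every invertible $v$, and $\N(vv')=\N(v)\N(v')$.

\begin{proposition}\label{prop:rational}
Let $\Theta$ be any of our twisting classes. For $v\in1+\Ka\otimes\Lambda_+$,
\begin{equation}\label{eq:rational}
\langle\t\rangle_{g,n,d}[v]=\sum_{(B,\gamma)}w_B\int_B\ch\tr_\gamma(\Theta\otimes\t^{\boxtimes n})\cdot\N(v).
\end{equation}
\end{proposition}

\begin{proof}
Write $v=\Exp F$, and expand $F$ in a basis of $\Ka$ consisting of vector bundles. Both sides are universal series in the Adams images of the coordinates of $F$. Power sums in many variables are algebraically independent in any bounded range of degrees. We may therefore assume $F=\sum x_sF_s$.

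By the binomial formula, $\t^{\boxtimes n}$ is a sum of classes induced from subgroups $H$, each a monomial $\ell$ times a class pulled back from $X^n$. The latter class and $\Theta$ are pulled back from $M$. Now apply Proposition \ref{prop:dilaton}, then \eqref{eq:KRR} and \eqref{eq:N}.
\end{proof}

The coordinates of the $\Psi^rv$ are independent variables for the universal $v$. So the rational function \eqref{eq:rational} is determined by the series \eqref{eq:shift}, and does not depend on the test families.

\section{Twisted Cones Revisited}

\begin{proposition}\label{prop:cone}
For either twisting in \eqref{eq:ab}, over any ground ring that is an $R$-algebra:
\begin{itemize}
\item[(a)] $\L$ is the disjoint union of the sets $(1-q)T_\tau(1+\Lambda_+\K_+)$, and $\J(\tau)=(1-q)T_\tau1$;
\item[(b)] $T_\tau(q^{-1})^*\,\e\,T_\tau(q)=T_\tau(0)^*\,\e$, with $\e$ replaced by $\e^{-1}$ in the dual theory;
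\item[(c)] $\PP_P$ preserves $T_\tau\K_+$, whenever $\PP_P$ is defined.
\end{itemize}
\end{proposition}

\subsection{Formal parameters}\label{sec:formal}
Assume first that $a,b\in\Lambda_+$. By (G1)--(G3), $\L$ is the union of the sets $\{\f\in(1-q)W:\f\equiv1-q\}$, where $W$ runs over the spaces $\Box^{-1}T^0_{\tau_0}\K_+$. Each $W$ is the tangent space along its set. It is Lagrangian and stable under $q^{\pm1}$ and $\PP_P$.

Let $T_W\phi$ be the unique vector of $W$ projecting to the constant $\phi\in\K_+$. Then $W=T_W\K_+$, because $T_W\equiv1$. The point $(1-q)T_W1$ of $\L$ projects to $1-q+\tau$ for a constant $\tau$, so it equals $\J(\tau)$. Hence $W$ is the tangent space at $\J(\tau)$, and $T_W=T_\tau$. Every $\tau$ occurs in this way. Indeed, $\J(\tau)/(1-q)$ lies in some $W$ and in $1+\K_-$, so it equals $T_W1$. This proves (c), and (a) up to disjointness. It also gives
\begin{equation}\label{eq:tau}
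\tau=\lim_{q\to\infty}(1-q)(T_\tau1-1).
\end{equation}

For $\f=(1-q)T_\tau\y$ with $\y\equiv1$, the projection to $\K_+$ is
\begin{equation}\label{eq:proj}
[\f]_+=\tau+(1-q)\y+\big[(1-q)(T_\tau-1)(\y-1)\big]_+.
\end{equation}
By the formal inverse function theorem, $(\tau,\y)\mapsto[\f]_+$ is a bijection onto $1-q+\Lambda_+\K_+$. This gives disjointness.

Since $W$ is Lagrangian and stable under $q^{\pm1}$, the matrix $T_\tau(q^{-1})^*\e\,T_\tau(q)$ has no poles at roots of unity. It has no other poles, so it equals its value at $q=\infty$. This proves (b).

\subsection{Reduction of coefficients}\label{sec:reduce}
Take $\tau=\sum z_{\alpha,d}Q^d\phi_\alpha$, where the $z_{\alpha,d}$ and their Adams images are independent variables. Take $\y-1$ with independent coefficients as well. We have proved (b), the equalities
\[
\J(\tau)=(1-q)T_\tau1,\qquad \J\big([\f]_+-1+q\big)=\f\quad\text{for }\f=(1-q)T_\tau\y,
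\]
and the vanishing of the $\K_-$-part of $T_\tau^{-1}\PP_PT_\tau\phi$. These are identities between series in $Q$ and the independent variables, and each coefficient lies in $R$. Since $R\to\C[[a,b]]$ is injective, they hold over $R$, and hence after any specialization. The bijectivity of \eqref{eq:proj} then gives all of (a) over the new ring. This proves Proposition \ref{prop:cone}. \qed

\medskip
In particular the proposition holds over $\C(\mu)$. It also holds over the two rings of Theorem \ref{B}(ii). Indeed, after division by $\e^{\pm1}$ at one marked point, either twisting in genus zero and degree $d$ takes the form $\cc(V)$ with $\rk V=d_E$. The class $\mu^{-ld_E}\cc(V)$ is regular at $\mu=0$, and $\mu^{-(l+1)d_E}\cc(V)$ is regular at $\mu=\infty$. So the identities can be expanded in $(\mu,Q')$ or in $(\mu^{-1},Q'')$.

\section{K-Theoretic Quantum Serre Duality}

\subsection{Proof of Theorem \ref{A}}
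The rationality is Proposition \ref{prop:rational}. For the duality we work over $R$. Let $\omega$ be the dualizing sheaf of $\pi$. Serre duality and the residue sequence give $S_n$-equivariant identities
\begin{align}
-\big((E^\vee)_{g,n,d}\big)^\vee&=R\pi_*(f^*E\otimes\omega)=E_{g,n,d}-\theta(E)-\textstyle\bigoplus_i\ev_i^*E,\label{eq:serre}\\
\theta(E)^\vee&=R\pi_*\big(f^*E^\vee\otimes(1-\omega_{\log})\otimes\omega\,\omega_{\log}^{-1}\big)=\theta(E^\vee).\label{eq:selfdual}
\end{align}
The last equality holds because $1-\omega_{\log}$ vanishes on the marked points.

Over $\C[[a,b]]$ we have $\e=\Exp F$ with $F=lbE-(l+1)aE^\vee$. By \eqref{eq:selfdual}, $\cc(\theta(E))=\Exp\theta(F)$. Therefore
\[
\ch\tr_\gamma\cc(\theta(E))=\N(\e).
\]
Both sides have coefficients in $R$, so this holds over $R$. Moreover $\cc(\bigoplus_i\ev_i^*E)=\e^{\boxtimes n}$, because an $r$-cycle has trace $\Psi^r(\lambda_{-b}E)$ on $\lambda_{-b}(E\otimes\C^r)$, and likewise for $\lambda_{-a}$. Applying $\cc$ to \eqref{eq:serre} now gives
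\[
\ch\tr_\gamma\Big(\cc^\vee\big((E^\vee)_{g,n,d}\big)\otimes\e^{\boxtimes n}\Big)\cdot\N(\e)=\ch\tr_\gamma\cc(E_{g,n,d}).
\]
Set $a=\mu$ and $b=\mu^{-1}$, multiply by $\ch\tr_\gamma(\t^{\boxtimes n})\,\N(v)$, and substitute into \eqref{eq:rational}. \qed

\medskip
For $g\ge2$, every triple $(g,n,d)$ is stable. The theorem then says that the potentials $\mathcal F_g((1-q)v+\t)=\sum_{n,d}Q^d\langle\t\rangle_{g,n,d}[v]$ satisfy $\mathcal F^\vee_g(\e\,\mathbf x)=\mathcal F_g(\mathbf x)$, including the constant terms.

\subsection{Proof of Theorem \ref{B}}
Assume first that $a,b\in\Lambda_+$. The operator of (G3) for the dual theory is
\[
\Box^\vee=\exp\Big(-\sum_{k\ne0}\frac{s_k\Psi^kE}{1-q^{-k}}\Big)=\e^{-1}\Box,
\]
as in \cite[Corollary 1]{G11}. So the spaces $W$ of Section \ref{sec:formal} for the dual theory are the spaces $\e\,T_\tau\K_+$. The vector of such a space projecting to $\phi$ is $\e\,T_\tau\e^{-1}\phi$. Hence $\e\,T_\tau\e^{-1}=T^\vee_{\tau^\vee}$ for some $\tau^\vee$, and \eqref{eq:tau} gives
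\[
\tau^\vee=\lim_{q\to\infty}(1-q)\sum_\alpha\phi^\alpha\lla\tfrac{\phi_\alpha}{1-qL},\e^{-1}\rra_\tau=\sum_\alpha\phi^\alpha\lla\phi_\alpha L^{-1},\e^{-1}\rra_\tau.
\]
For the universal $\tau$, these identities have coefficients in $R$. They therefore specialize to $\C(\mu)$, and to the two rings in (ii), as in Section \ref{sec:reduce}.

The term of $\tau^\vee$ with $d=0$ and one input $\tau$ equals $\tau$. Every other term has $d\ne0$ or at least two inputs. So $\tau\mapsto\tau^\vee$ is bijective by the formal inverse function theorem. The second equality in \eqref{eq:T} is Proposition \ref{prop:cone}(b). This proves (i).

Up to a scalar factor $\pm\mu^k$, the first map in (ii) is $\e\,\PP_P$ with $P=(\det E)^l$. Since $\e=\Eu(\mu E^\vee)\Det^{-l-1}(\mu^{-1}E)$, the second is likewise $\e\,\PP_P$ with $P=(\det E)^{l+1}$. The scalar does not affect conjugation by $\e$. By (i), and Proposition \ref{prop:cone}(c) for $P^{\pm1}$, either map sends $(1-q)T_\tau\K_+$ bijectively onto $(1-q)T^\vee_{\tau^\vee}\K_+$. Over its own ground ring, either map is the identity modulo $\Lambda_+$. Proposition \ref{prop:cone}(a) now gives (ii). \qed

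\subsection{Comparison with the primitive case}\label{sec:sign}
In \cite{Yan}, inputs may be rational functions of $q$ without poles at roots of unity. Modulo any $\Lambda_i$, the correlators and the polar parts at roots of unity depend only on finitely many jets of the inputs, at finitely many roots of unity. A Laurent polynomial can match these jets. So our results hold for such inputs too.

The level structure in \cite{Yan} uses $\det$. In genus zero, the $\det$-theory of level $l$ is our theory written in the variables $(-1)^{ld_E}Q^d$. Passing from $l$ to $l+1$ thus produces the substitution $Q^d\mapsto(-1)^{d_E}Q^d$ of \cite[Theorems A and B]{Yan}. When some $d_E$ is odd, this substitution must be understood to transport the Adams operations as well.

For example, let $X$ be an elliptic curve, $E$ a line bundle of degree one, and $l=0$. All genus-zero maps are constant, so in both theories $T_\tau=\exp\sum_k\Psi^k\tau/k(1-q^k)$ \cite{G7}. Keep $\Psi^kQ=Q^k$ on both sides, and substitute $Q\mapsto-Q$ in $\e\,\J(Q)$. If the result were on $\L^\vee$, then
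\[
\sum_{k>0}\frac{(-Q)^k-\Psi^k\tau}{k(1-q^k)}
\]
would be regular at roots of unity for some $\tau$. Modulo $\mu$, the first order in $Q$ forces $\tau=-Q+O(Q^2)$. The coefficient of $Q^2$ then has a pole at $q=-1$. The graded determinant avoids this difficulty.

\section{Non-Equivariant Theory}\label{sec:limit}

\subsection{Proof of Theorem \ref{C}(i)}
The local ring $\C[\mu]_{(\mu-1)}$ is stable under the Adams operations. So composing and inverting our universal series preserves regularity at $\mu=1$. In particular, $\J$ is regular if and only if $T$ is: $T$ is a derivative of $\J$, and $\J$ is recovered from $T$ by inverting \eqref{eq:proj}.

Suppose $T$ is regular. The last expression in \eqref{eq:T} shows that $T^\vee_{\tau^\vee}$ is regular as a series in $\tau$. By \eqref{eq:tau} so is $\tau^\vee$, and hence so is the inverse map $\tau^\vee\mapsto\tau$. Thus $T^\vee$ is regular. The converse is symmetric, using Proposition \ref{prop:cone}(b) for the dual theory. Both displayed identities now follow from \eqref{eq:T}.

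The big quantum product is $\phi\,\star=T_\tau(0)^{-1}\partial_\phi T_\tau(0)$. This is the usual definition by three-point functions and the quantum metric. By Section \ref{sec:formal}, the matrix $(1-q)T_\tau^{-1}\partial_\phi T_\tau$ is a Laurent polynomial. It is regular at $0$ and $\infty$, so it equals $\phi\,\star$. Comparing the double poles at $q=1$ in $\partial_\phi\partial_{\phi'}T_\tau=\partial_{\phi'}\partial_\phi T_\tau$, after multiplying by $T_\tau^{-1}$, shows that these operators commute. Also $\phi\star1=\phi$, by Proposition \ref{prop:cone}(a). So the product is commutative and associative with unit $1$, and this persists under specialization.

Differentiating \eqref{eq:T} at $q=0$ gives, over $\C(\mu)$,
\[
(\partial_\phi\tau^\vee)\,\star^\vee=\e\circ(\phi\,\star)\circ\e^{-1}.
\]
Hence $\partial_{\phi\star\phi'}\tau^\vee=\partial_\phi\tau^\vee\star^\vee\partial_{\phi'}\tau^\vee$ and $\partial_1\tau^\vee=1$. These equalities involve only regular series, so they hold at $\mu=1$. \qed

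\subsection{Proof of Theorem \ref{C}(ii)}
Convexity means that the pull-back of $E$ to any $\mathbb P^1$ is globally generated. Let $p_1$ be the first marked point of a genus-zero stable map. Induction on the components gives $H^1(f^*E(-p_1))=0=H^0(f^*E^\vee(-p_1))$. Therefore
\[
V=\pi_*f^*E(-p_1),\qquad V'=R^1\pi_*f^*E^\vee(-p_1)
\]
are vector bundles. The operators $T$ and $T^\vee$ are push-forwards along $\ev_1$, with the twistings
\[
\Eu(\mu^{-1}V)\Det^{-l}(\mu^{-1}V)\qquad\text{and}\qquad\Eu(\mu V')\Det^{l+1}(\mu V')
\]
respectively. These are Laurent polynomials in $\mu$, so both theories are regular.

The moduli space of maps to $Z$ is the zero locus, in $M\times_XZ$, of the section of $V'$ given by the connecting map $\ev_1^*E^\vee\to V'$. So $\ev_1$ is proper on it, and $T^Z$ is defined by push-forward along $\ev_1$. By functoriality of virtual structure sheaves \cite{Lee,Qu}, its virtual structure sheaf pushes forward to $\Ov\otimes\Eu V'$. Under $K(Z)=K(X)$ this gives $T^Z=T^\vee|_{\mu=1}$.

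Likewise, the maps to $Y$ form the zero locus of a section of $V$ on $\ev_1^{-1}(Y)$. Their virtual structure sheaf pushes forward to $\Eu V\otimes\iota^!\Ov$, as in the cohomological argument of \cite{Co}. By base change, $\iota^*T_\tau=T^Y_{\iota^*\tau}\iota^*$ at $\mu=1$. Taking adjoints gives $T_\tau^*\iota_*=\iota_*(T^Y_{\iota^*\tau})^*$. Part (i) then yields
\[
T^Z_{\tau^\vee}(q)\,\iota_*=\iota_*\big(T^Y_{\iota^*\tau}(q^{-1})^*\big)^{-1}T^Y_{\iota^*\tau}(0)^*=\iota_*(\det E)^{-l}\,T^Y_{\iota^*\tau}(q)\,(\det E)^{l}.
\]
The last step is Proposition \ref{prop:cone}(b) on $Y$, with $(i,j)=(l,-l)$, specialized to $\C(\mu)$ and then to $\mu=1$. \qed

\medskip
Convexity does not give a limit in higher genus. Take $X$ a point, $E=\C$ and $l=0$. The Hodge bundle on $\M_{1,1}=\mathbb P(4,6)$ is $\O(1)$, so
\[
\langle1\rangle_{1,1,0}=\chi\Big(\M_{1,1};\frac{1-\mu}{1-\mu\,\O(1)}\Big)=\frac{1-\mu}{(1-\mu^4)(1-\mu^6)},
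\]
which has a pole at $\mu=1$.

\end{document}
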